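\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\def\bT{\mathbf{T}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{A short proof of $p$-adic level raising for $U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand\thefootnote{}
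\footnotetext{2020 Mathematics Subject Classification. Primary: 11F85; Secondary: 11F33, 14G22.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\maketitle

\textbf{Abstract}.
Let $l$ be an inert prime for a definite unitary group $U(3)/\Q$. Ruishen Zhao proved that an $l$-old point $\phi$ of the eigenvariety with $T_l(\phi)=l(l^3+1)$ is also $l$-new, unless it is very Eisenstein. We give a short proof, which shows that the very Eisenstein points are no exception. The main step is a direct verification, with Poincar\'e series, that the level lowering map is surjective. We use no dual modules, pairings, classical forms or class field theory. As an application, points satisfying the level raising condition always exist.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Level raising goes back to the following theorem of Ken Ribet (see \cite{ribet}).

\begin{thm1}
Let $\mathfrak{p}$ be a place of $\overline{\Q}$ above $p\geq 5$, and let $f$ be a weight two newform for $\Gamma_0(N)$ whose Galois representation is irreducible modulo $\mathfrak{p}$. Suppose that $a_l(f)\equiv\pm(l+1) \pmod{\mathfrak{p}}$ for a prime $l\nmid Np$. Then some $l$-new weight two eigenform for $\Gamma_0(Nl)$ has the same Hecke eigenvalues as $f$ modulo $\mathfrak{p}$, at almost all primes.
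\end{thm1}

Ribet's method combines Ihara's lemma with a duality between old and new forms. It was carried over to definite quaternion algebras by Richard Taylor \cite{taylor} and by Fred Diamond and Taylor \cite{dt}, and to $U(3)$ by Jo\"el Bella\"iche and Philippe Graftieaux \cite{bg}. James Newton \cite{newton1,newton3} adapted it to $p$-adic families on definite quaternion algebras, where a congruence becomes a point at which an old family meets a new one. Ruishen Zhao \cite{zhao} then proved the corresponding theorem for $U(3)$. This paper gives a simpler proof of Zhao's theorem and removes one of its hypotheses.

We keep the notation of \cite{zhao}. Let $G/\Q$ be a definite unitary group in three variables, $p$ a split prime and $l$ an inert prime. Three levels $\cU_0$, $\cU_1$ and $\cV=\cU_0\cap\cU_1$ agree away from $l$. At $l$ they are the stabilizers of a hyperspecial vertex of the Bruhat-Tits tree, of a neighbouring vertex, and of the edge between the two. Over an affinoid $X$ in weight space, a slope decomposition cuts out finite projective $O(X)$-modules $L_0$, $L_1$ and $M$ of $p$-adic forms of these levels.

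$\bullet$ The \textit{old} forms are the image of the sum map $i:L_0\oplus L_1\longrightarrow M$.

$\bullet$ The \textit{new} forms are the kernel of the pair of traces $i^+:M\longrightarrow L_0\oplus L_1$.

Their supports in the eigenvariety $\cE(\cV)$ are denoted $\cE(\cV)^{old}$ and $\cE(\cV)^{new}$, and there is a finite map $\cE(\cU_0)\longrightarrow\cE(\cV)^{old}$.

A point of $\cE(\cV)^{new}$ must come from new forms over all of $X$, and not just from a new form of one weight. This is the difficulty of the problem. Zhao, following Newton, handles it with dual modules, two chains of lattices and several pairings between them. That requires the injectivity of $i^+i$, which is deduced from the density of classical points and the structure of unramified principal series. Class field theory and a d\'evissage then show that the error terms live only at certain points of central weight, called \textit{very Eisenstein}, and these points are excluded from the theorem.

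Our proof needs none of this. It has three steps.

$\bullet$ The map $i^+$ is surjective (proposition \ref{surj}). So it splits, and every new form in a fibre of $M$ extends to a new form over $X$.

$\bullet$ Let $f$ be an eigenform of level $\cU_0$ and non-central weight with $T_lf=l(l^3+1)f$. Then $f$ minus its average over $\cU_1$ is a nonzero new eigenform (proposition \ref{raise}).

$\bullet$ The condition on $T_l$ is one equation, whereas central weights have codimension two. So the remaining points are reached by taking a Zariski closure.

The result is as follows (see theorem \ref{main}).

\begin{thm1}
Every point $\phi$ of $\cE(\cU_0)$ with $T_l(\phi)=l(l^3+1)$ maps to a point of $\cE(\cV)^{old}\cap\cE(\cV)^{new}$.
\end{thm1}

Theorem 5.1 of \cite{zhao} is the case where $\phi$ is not very Eisenstein. Section 5.2 of that paper raises the problem of finding such points, and proposes an approach through a $p$-adic symmetric square lift. We observe that the constant function already leads to a family of them (corollary \ref{exist}).

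Several of our ingredients come from earlier work. The use of strong approximation and the two small computations in section \ref{sectionihara} are those behind Newton's Ihara lemma (lemma 7 of \cite{newton1}) and Zhao's abelian Ihara lemma (theorem 3.1 of \cite{zhao}). The surjectivity of $i^+$ also appears in proposition 4.6 of \cite{zhao}, as an output of the duality argument. The closest relative of our first two steps is Newton's note \cite{newton2} on modular curves. There Ihara's lemma and Poincar\'e duality show that the new part of completed homology is free, and an old eigenclass satisfying the level raising condition is seen to give a new one. Jack Thorne \cite{thorne} likewise derives level raising from the vanishing of certain homology groups. The dimension count of the third step is in remark 5.2 of \cite{zhao}, where it serves to discard the central weights; we use it to include them. No result of these papers is assumed below.

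Section \ref{notion} fixes notation and states the standard facts that we need about $p$-adic forms. Section \ref{sectionihara} contains two lemmas. The first two steps of the proof are in section \ref{sectionraising}. The third step and the construction of points are in section \ref{sectionapp}.

\section{$p$-adic forms on the definite unitary group}
\label{notion}

\subsection{basic notations}

Let $E$ be an imaginary quadratic field and $G/\Q$ the unitary group of a definite hermitian space of dimension three over $E$. Since $G(\R)$ is compact, $G(\Q)$ is discrete in $G(\A_f)$. Fix a prime $p$ split in $E$ and an identification $G(\Q_p)=GL_3(\Q_p)$. Let $T\subset B$ be the diagonal and upper triangular subgroups. Let $Iw_p\subset GL_3(\Z_p)$ consist of the matrices that are upper triangular modulo $p$, and put $Iw_p^1=Iw_p\cap SL_3(\Q_p)$.

Let $l$ be a prime inert in $E$. The Bruhat-Tits building of $G(\Q_l)$ is a tree, in which each edge joins a hyperspecial vertex, of valency $l^3+1$, to a vertex of valency $l+1$. The group $G(\Q_l)$ is transitive on edges (see \cite{tits}). Fix an edge $\{v_0,v_1\}$ with $v_0$ hyperspecial. Let $K_j$ be the stabilizer of $v_j$, and let $I=K_0\cap K_1$. Then
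\[ [K_0:I]=l^3+1,\qquad [K_1:I]=l+1, \]
and $K_0$ and $K_1$ generate $G(\Q_l)$ because the tree is connected (section I.4.1 of \cite{serre}).

Fix a compact open subgroup $\cU^l=Iw_p\times\cU^{p,l}$ of $G(\A_f^l)$, and put
\[ \cU_0=\cU^l\times K_0,\qquad \cU_1=\cU^l\times K_1,\qquad \cV=\cU^l\times I. \]
The letter $\cU$ stands for any of these three groups. The set $G(\Q)\backslash G(\A_f)/\cU$ is finite (theorem 5.1 of \cite{pr}), and so is each group $\Gamma_g=g^{-1}G(\Q)g\cap\cU$. We do not need the levels to be neat.

\subsection{weight space}

The rigid space $\cW$ of continuous characters $\chi=(\chi_1,\chi_2,\chi_3)$ of $T(\Z_p)$ is a finite disjoint union of open polydiscs of dimension three. A weight is \textit{central} if $\chi_1=\chi_2=\chi_3$, that is, if it is trivial on $T(\Z_p)\cap Iw_p^1$. The central weights form a Zariski closed subspace of dimension one.

Throughout, $X$ is a connected affinoid open of $\cW$. Thus $O(X)$ is a regular domain whose maximal ideals have height three. For a point $x\in X$ we write $k(x)$ for the residue field, and $N_x=N\otimes_{O(X)}k(x)$ for the fibre of a module $N$. The characters attached to $X$ and $x$ are denoted $\chi_X$ and $\chi_x$, and are inflated to $B(\Z_p)$.

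\subsection{overconvergent forms}

For the constructions in this subsection and the next, see \cite{chenevier} and section 7.3 of \cite{bc}. The cosets in $Iw_p/B(\Z_p)$ are uniquely represented by the matrices
\[ n(z)=\begin{pmatrix}1&0&0\\ pz_1&1&0\\ pz_2&pz_3&1\end{pmatrix},\qquad z\in\Z_p^3. \]
Take $r=p^{-m}$ with $m\geq1$ so large that $\chi_X$ is analytic on $(1+p^m\Z_p)^3$. Let $A_{X,r}$ be the module of functions $a:Iw_p\longrightarrow O(X)$ such that $a(hb)=\chi_X(b)a(h)$ for $b\in B(\Z_p)$, and such that $a(n(z))$ is a convergent power series on each coset $s+p^m\Z_p^3$. In the coordinates $Z=(z-s)/p^m$ on these cosets, it is the Banach module
\begin{equation}\label{tate}
A_{X,r}=\bigoplus_{s}O(X)\langle Z_1,Z_2,Z_3\rangle .
\end{equation}
The formula $(a.u)(h)=a(uh)$ defines a continuous right action of $Iw_p$ on $A_{X,r}$. The Banach module of $p$-adic forms of level $\cU$ is
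\[ \cS_X(\cU,r)=\{f:G(\Q)\backslash G(\A_f)\longrightarrow A_{X,r}\ \mid\ f(gu)=f(g).u_p\ \text{ for all } u\in\cU\}. \]
Its elements are continuous functions on $G(\A_f)$. Evaluation at representatives $g$ of $G(\Q)\backslash G(\A_f)/\cU$ identifies it with $\bigoplus_g A_{X,r}^{\Gamma_g}$.

The same definitions with $\chi_x$ give $A_{x,r}$ and $\cS_x(\cU,r)$. These are the fibres of $A_{X,r}$ and $\cS_X(\cU,r)$ at $x$, by (\ref{tate}) and because invariants of finite groups commute with base change in characteristic zero.

\subsection{slope decomposition and Hecke actions}
\label{sectionslope}

Let $S_0$ be a finite set of primes, containing $p$ but not $l$, outside which $\cU_0$ is spherical, and let $S_1=S_0\cup\{l\}$. Write $\mathbb{T}^{S_j}$ for the spherical Hecke algebra away from $S_j$. Then $\mathbb{T}^{S_0}=\mathbb{T}^{S_1}[T_l]$, where for $f$ of level $\cU_0$
\[ (T_lf)(g)=\sum_{y}f(gy), \]
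the sum being over those $y\in G(\Q_l)/K_0$ for which $yv_0$ is at distance two from $v_0$.

At $p$ we use the commutative algebra $\mathcal{H}_p^-$ spanned by the double cosets of the matrices $t=diag(p^{c_1},p^{c_2},p^{c_3})$ with $c_1\leq c_2\leq c_3$. Such a matrix acts on $A_{X,r}$ by $(a.t)(n(z))=a(tn(z)t^{-1})$. Put $\mathbb{T}=\mathbb{T}^{S_1}\otimes\mathcal{H}_p^-$. It acts on forms of all three levels by continuous double coset operators, compatibly with passage to fibres, and it involves only places other than $l$. The operator $U_p$ attached to $diag(1,p,p^2)$ is compact.

Suppose that the Fredholm series of $U_p$ on $\cS_X(\cV,r)$ has a factor $Q\in 1+YO(X)[Y]$ which has unit leading coefficient and is coprime to its cofactor. Put $\widetilde{Q}(Y)=Y^{\deg Q}Q(1/Y)$. By theorem 3.3 of \cite{buzzard}, there is a decomposition into closed submodules
\[ \cS_X(\cV,r)=M\oplus M',\qquad M=\ker\widetilde{Q}(U_p),\quad M'=\im\widetilde{Q}(U_p), \]
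with $M$ finite projective over $O(X)$. The projection $\pi$ onto $M$ is continuous, and commutes with every endomorphism that commutes with $U_p$. For $j=0,1$ we put $L_j=M\cap\cS_X(\cU_j,r)$.

\section{Two lemmas of Ihara type}
\label{sectionihara}

The first lemma turns invariance at $l$ into invariance at $p$.

\begin{lem}
\label{approx}
Let $F$ be a continuous map from $G(\A_f)$ to a Hausdorff space, which is left invariant under $G(\Q)$ and right invariant under $K_0$ and $K_1$. Then $F$ is right invariant under $Iw_p^1$.
\end{lem}

\begin{proof}
The derived group $G^{der}=SU(3)$ is simply connected and almost simple, and $G^{der}(\Q_l)$ is not compact. So $G^{der}(\Q)G^{der}(\Q_l)$ is dense in $G^{der}(\A_f)$, by the strong approximation theorem (theorem 7.12 of \cite{pr}).

The map $F$ is right invariant under $G(\Q_l)=\langle K_0,K_1\rangle$. For $\gamma\in G^{der}(\Q)$ and $y\in G^{der}(\Q_l)$ we therefore have $F(\gamma yg)=F(g\cdot g^{-1}yg)=F(g)$. By continuity, $F(sg)=F(g)$ for all $s\in G^{der}(\A_f)$. Now take $s=gug^{-1}$ with $u\in Iw_p^1$.
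\end{proof}

The second lemma concerns the coinvariants and the invariants of $Iw_p^1$.

\begin{lem}
\label{local}
(1) Let $\tau=n(p^m,0,0)\in Iw_p^1$. The submodule $\{a.\tau-a\mid a\in A_{X,r}\}$ is dense in $A_{X,r}$.

(2) If $Iw_p^1$ fixes a nonzero element of $A_{x,r}$, then $x$ is central.
\end{lem}

\begin{proof}
(1) We have $\tau\, n(z_1,z_2,z_3)=n(z_1+p^m,z_2,z_3)$. So $\tau$ acts on each summand of (\ref{tate}) by $Z_1\mapsto Z_1+1$, and $\tau-1$ sends $\binom{Z_1}{d+1}Z_2^{e}Z_3^{e'}$ to $\binom{Z_1}{d}Z_2^{e}Z_3^{e'}$. These elements span the polynomials over $O(X)$, which are dense in the summand.

(2) Let $a$ be fixed by $Iw_p^1$, with $a(h)\neq0$. For $t\in T(\Z_p)\cap Iw_p^1$ we get
\[ \chi_x(t)a(h)=a(ht)=(a.hth^{-1})(h)=a(h), \]
so $\chi_x(t)=1$.
\end{proof}

\section{$p$-adic level raising}
\label{sectionraising}

\subsection{old and new forms}

For a form $f$ of level $\cV$, of weight $X$ or $x$, and for $j=0,1$, define the trace
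\[ (\tr_jf)(g)=\sum_{k\in K_j/I}f(gk). \]
This is the double coset operator $[\cV1\cU_j]$. The operator $[K_j:I]^{-1}\tr_j$ is a projector onto the forms of level $\cU_j$. It commutes with $\mathbb{T}$, and hence with $\pi$. Therefore $L_j=\tr_j(M)=\pi(\cS_X(\cU_j,r))$, and this is a direct summand of $M$. In particular $L_j$ is finite projective, and $L_{j,x}$ consists of the forms of level $\cU_j$ in $M_x\subset\cS_x(\cV,r)$.

The level raising and level lowering maps are
\[ i:L_0\oplus L_1\longrightarrow M,\quad (f_0,f_1)\mapsto f_0+f_1, \]
\[ i^+:M\longrightarrow L_0\oplus L_1,\quad f\mapsto(\tr_0f,\tr_1f). \]
The modules of \textit{old} and \textit{new} forms are $\im(i)$ and $\ker(i^+)$.

For $f$ of level $\cU_0$ we have the familiar relation (compare section 3.5 of \cite{bg})
\begin{equation}\label{tree}
\tr_0\tr_1f=T_lf+(l^3+1)f .
\end{equation}
Indeed, the value of the left side at $g$ is the sum of $f(gkk')$ over representatives $k$ of $K_0/I$ and $k'$ of $K_1/I$. The triples $(v_0,kv_1,kk'v_0)$ run through the walks of length two starting at $v_0$. Of these, $l^3+1$ return to $v_0$, and the others reach each vertex at distance two exactly once.

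\subsection{the level lowering map is surjective}

We use Poincar\'e series, because their traces are again Poincar\'e series. For $g\in G(\A_f)$ and $a\in A_{X,r}$, define $P_{\cU}(g,a)\in\cS_X(\cU,r)$ by
\[ P_{\cU}(g,a)(h)=\sum_{u\in\cU,\ gu\in G(\Q)h}a.u_p . \]
The sum has $|\Gamma_g|$ terms if $h\in G(\Q)g\,\cU$, and is empty otherwise. So $P_{\cU}(g,a)$ is linear and continuous in $a$. It satisfies
\begin{align}
P_{\cU}(\gamma gw,a)&=P_{\cU}(g,a.w_p^{-1}) &&\text{for }\gamma\in G(\Q),\ w\in\cU, \label{p1}\\
\tr_jP_{\cV}(g,a)&=P_{\cU_j}(g,a) &&\text{for } j=0,1, \label{p2}\\
\textstyle\sum_{g}|\Gamma_g|^{-1}P_{\cU}(g,f(g))&=f &&\text{for } f\in\cS_X(\cU,r), \label{p3}
\end{align}
where in (\ref{p3}) $g$ runs over representatives of $G(\Q)\backslash G(\A_f)/\cU$. For (\ref{p1}), take $wu$ as the variable of summation. For (\ref{p2}), write each $u\in\cU_j$ uniquely as $vk^{-1}$, with $v\in\cV$ and $k$ in a set of representatives of $K_j/I$. Then $u_p=v_p$, and $gu\in G(\Q)h$ if and only if $gv\in G(\Q)hk$. For (\ref{p3}), note that each term of $P_{\cU}(g,f(g))(h)$ equals $f(gu)=f(h)$.

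\begin{prop}
\label{surj}
The map $i^+$ is surjective. Consequently, for every $x\in X$, the natural map identifies $\ker(i^+)_x$ with $\{f\in M_x\mid\tr_0f=\tr_1f=0\}$.
\end{prop}

\begin{proof}
Let $C$ be the quotient of $\cS_X(\cU_0,r)\oplus\cS_X(\cU_1,r)$ by the closure of the image of $\cS_X(\cV,r)$ under $(\tr_0,\tr_1)$. It is a Banach module. By (\ref{p2}), the two elements
\[ (P_{\cU_0}(g,a),\,0)\qquad\text{and}\qquad(0,\,-P_{\cU_1}(g,a)) \]
have the same class $c(g,a)$ in $C$. By (\ref{p3}), these classes span $C$.

Fix $a$. By (\ref{p1}), the map $g\mapsto c(g,a)$ is continuous and left invariant under $G(\Q)$. The first expression shows that it is right invariant under $K_0$, and the second that it is right invariant under $K_1$. So lemma \ref{approx} and (\ref{p1}) give
\[ c(g,a)=c(g\tau^{-1},a)=c(g,a.\tau). \]
Thus the continuous linear map $c(g,-)$ kills every $a.\tau-a$. It is zero by lemma \ref{local}(1). Hence $C=0$, which means that $(\tr_0,\tr_1)$ has dense image.

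Applying $\pi$ to both coordinates, we find that $i^+(M)$ is dense in $L_0\oplus L_1$. Every submodule of a finite Banach module over an affinoid algebra is closed (sections 3.7.2 and 3.7.3 of \cite{bgr}), so $i^+$ is surjective. Since $L_0\oplus L_1$ is projective, the sequence
\[ 0\longrightarrow\ker(i^+)\longrightarrow M\longrightarrow L_0\oplus L_1\longrightarrow0 \]
splits over $O(X)$, and it stays exact on each fibre.
\end{proof}

\subsection{raise the level}

Let $\bT$ be the image of $\mathbb{T}\otimes O(X)$ in $End_{O(X)}(M)$, and let $\bT_0$ be the image of $\mathbb{T}[T_l]\otimes O(X)$ in $End_{O(X)}(L_0)$. Both are finite commutative $O(X)$-algebras, and restriction gives a map $\bT\longrightarrow\bT_0$. Put
\[ \theta=T_l-l(l^3+1)\in\bT_0 . \]

\begin{prop}
\label{raise}
Let $\m$ be a maximal ideal of $\bT_0$ which contains $\theta$ and lies over a non-central weight $x$. Then its inverse image $\widetilde{\m}$ in $\bT$ contains the annihilator of $\ker(i^+)$.
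\end{prop}

\begin{proof}
As $L_0$ is a finite faithful $\bT_0$-module, $L_0/\m L_0\neq0$. So $\m$ is in the support of the finite length module $L_{0,x}$, and some nonzero $f\in L_{0,x}$ is killed by $\m$. Put
\[ f'=(l+1)f-\tr_1f\in M_x . \]
Then $\tr_1f'=0$, because $\tr_1\tr_1=(l+1)\tr_1$. By (\ref{tree}) we also have
\[ \tr_0f'=(l+1)(l^3+1)f-T_lf-(l^3+1)f=-\theta f=0 . \]
So $f'\in\ker(i^+)_x$ by proposition \ref{surj}.

Suppose that $f'=0$. Then $f$ is right invariant under $K_1$ as well as $K_0$. Lemma \ref{approx} gives $f(g).u=f(gu)=f(g)$ for all $g$ and all $u\in Iw_p^1$. Since $x$ is not central, lemma \ref{local}(2) forces $f=0$, a contradiction.

Hence $f'\neq0$. The maximal ideal $\widetilde{\m}$ kills $f'$, because $\tr_1$ is $\bT$-linear, so it is the annihilator of $f'$. Any element of $\bT$ that kills $\ker(i^+)$ kills $f'$, and therefore lies in $\widetilde{\m}$.
\end{proof}

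\section{Applications}
\label{sectionapp}

\subsection{intersection points on the eigenvariety}

As in \cite{zhao}, all eigenvarieties are reduced. The eigenvariety machine (section 5 of \cite{buzzard}) produces $\cE(\cV)$ from the action of $\mathbb{T}$ at level $\cV$, and $\cE(\cU_0)$ from the action of $\mathbb{T}[T_l]$ at level $\cU_0$. Their points are the systems of eigenvalues on $p$-adic forms for which the eigenvalue of $U_p$ is nonzero.

As $X$ and $Q$ vary, the affinoids $\Sp(\bT^{red})$ cover $\cE(\cV)$. The affinoids $\Sp(\bT_0^{red})$ cover $\cE(\cU_0)$, since $\cS_X(\cU_0,r)$ is a $U_p$-equivariant direct summand of $\cS_X(\cV,r)$, so that its Fredholm series divides the one at level $\cV$. By definition, $\cE(\cV)^{old}$ and $\cE(\cV)^{new}$ are cut out in $\Sp(\bT^{red})$ by the annihilators of $\im(i)$ and $\ker(i^+)$. The maps $\bT\longrightarrow\bT_0$ define a finite map $\cE(\cU_0)\longrightarrow\cE(\cV)$, which lands in $\cE(\cV)^{old}$ because $L_0\subset\im(i)$.

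\begin{thm}
\label{main}
Let $\phi$ be any point of $\cE(\cU_0)$ with $T_l(\phi)=l(l^3+1)$. Then its image in $\cE(\cV)^{old}$ belongs to $\cE(\cV)^{new}$.
\end{thm}

\begin{proof}
Choose $X$ and $Q$ such that $\phi$ is given by a maximal ideal $\m$ of $\bT_0$. By hypothesis $\theta\in\m$.

The algebra $\bT_0\subset End_{O(X)}(L_0)$ is torsion free over $O(X)$. A minimal prime $\mathfrak{q}\subset\m$ consists of zero divisors, so it meets $O(X)$ in $0$. Thus $\bT_0/\mathfrak{q}$ is a domain which is a finite extension of the normal domain $O(X)$, and going down shows that $\m$ has height three. By Krull's principal ideal theorem, $(\bT_0)_{\m}/(\theta)$ has dimension at least two. Hence $\phi$ lies on an irreducible Zariski closed subset $\cZ\subset\Sp(\bT_0^{red})$, of dimension at least two, on which $\theta$ vanishes.

Since $\cZ$ is finite over $X$, its points of central weight form a Zariski closed subset of dimension at most one. The points of non-central weight are therefore Zariski dense in $\cZ$. By proposition \ref{raise}, they all map into $\cE(\cV)^{new}$. The inverse image of $\cE(\cV)^{new}$ is Zariski closed, so it contains $\cZ$, and in particular $\phi$.
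\end{proof}

\begin{rem}
Zhao also shows that $i^+i$ is injective (proposition 4.3 of \cite{zhao}), and uses this to discuss the irreducible components of $\cE(\cV)$. That statement is not part of the main theorem. We have neither used nor reproved it.
\end{rem}

\subsection{construction of such points}

Having central weight is part of the definition of a very Eisenstein point (section 4.4 of \cite{zhao}). So the next corollary also supplies points satisfying all the hypotheses of Zhao's original statement.

\begin{cor}
\label{exist}
For all $G$, $p$, $l$ and $\cU^l$ as in section \ref{notion}, there are points $\phi\in\cE(\cU_0)$ of non-central weight with $T_l(\phi)=l(l^3+1)$. The intersection $\cE(\cV)^{old}\cap\cE(\cV)^{new}$ has dimension at least two.
\end{cor}

\begin{proof}
Let $x$ be the trivial weight. The constant function $1\in A_{x,r}$ is fixed by $Iw_p$ and by the matrices $t$ of section \ref{sectionslope}. So the constant map $g\mapsto1$ lies in $\cS_x(\cU_0,r)$, and each double coset operator multiplies it by the number of single cosets involved. For $U_p$ this number is nonzero, so we obtain a point $\phi_0$ of $\cE(\cU_0)$. For $T_l$ it is $l(l^3+1)$, the number of vertices at distance two from $v_0$.

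Apply the proof of theorem \ref{main} to $\phi_0$. It gives a subset $\cZ$ of dimension at least two, on which $T_l=l(l^3+1)$ and in which the points of non-central weight are dense. The map from $\cZ$ to $\Sp(\bT^{red})$ is finite, and its image lies in $\cE(\cV)^{old}\cap\cE(\cV)^{new}$.
\end{proof}

\end{document}
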